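\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand\qed{\hfill $\square$}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\BC}{\mathcal{BC}}
\newcommand{\beqn}{\begin{equation}}
\newcommand{\eeqn}{\end{equation}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\bf SINGULAR SOLUTIONS, LARGE TIME BEHAVIOUR AND INTERFACES FOR A DEGENERATE PARABOLIC EQUATION WITH GRADIENT ABSORPTION \rm
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The large time behaviour of non-negative solutions to $\partial_t u-\Delta_p u+|\nabla u|^q=0$ in $\RR^N$ is determined for $p>2$ and $p-1<q<p-N/(N+1)$, the range in which diffusion and absorption balance. There is exactly one fundamental solution of each mass and exactly one very singular solution, and the initial data attracted by the latter are characterized. For compactly supported data, without symmetry or smallness, the interface is located up to an error which tends to zero. It approaches a sphere determined by two conserved quantities, which replace the mass and the centre of mass. The optimal rate of convergence to self-similarity and the optimal gradient estimate for large times are also obtained.
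\end{abstract}

\section{Introduction}\label{int}

This paper deals with non-negative solutions to
\begin{eqnarray}
\label{eq}
\partial_t u-\Delta_p u+|\nabla u|^q & = & 0\,,\quad (t,x)\in Q_\infty:=(0,\infty)\times\RR^N\,,\\
\label{ic}
u(0) & = & u_0\,,\quad x\in\RR^N\,,
\end{eqnarray}
where $N\ge1$, $\Delta_pu={\rm div}(|\nabla u|^{p-2}\nabla u)$, and, throughout,
\beqn\label{range}
p>2\,,\qquad p-1<q<q_*:=p-\frac{N}{N+1}\,.
\eeqn

The role of the exponents $p-1$ and $q_*$ appears in the decay and support estimates of Andreucci, Tedeev and Ughi \cite{ATU04} and of Bartier and Lauren\c cot \cite{BL08}. For $q>q_*$ the absorption is too weak to exhaust the mass. The asymptotic profile of compactly supported solutions has been found for $1<q<p-1$ in \cite{LV07}, for $q=p-1$ in \cite{ILV11}, and for $q=q_*$ in \cite{IL17}. In the range (\ref{range}) one expects convergence to a very singular solution in the sense of \cite{BPT86}. A radial, self-similar, compactly supported one was constructed by Shi \cite{Sh04}, and Ye and Yin \cite{YY15} proved uniqueness among solutions of that form. A limit of rescaled solutions is however not known beforehand to be self-similar, so that uniqueness is needed for the parabolic problem itself. Iagar and Lauren\c cot \cite[Section~1]{IL17} name the lack of a uniqueness theorem as the obstacle to the large time analysis in this range. Uniqueness and convergence are known for $p=2$ \cite{BKaL04,BKoL04} and for $2N/(N+1)<p<2$ \cite{IL14}, where there is no interface.

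\medskip

Our first result removes this obstacle. We put
\beqn\label{exps}
\alpha:=\frac{p-q}{2q-p}\,,\quad \beta:=\frac{q-p+1}{2q-p}\,,\quad \gamma:=\frac\alpha\beta\,,\quad \eta:=\frac1{N(p-2)+p}\,.
\eeqn
Then $(p-2)\alpha+p\beta=1$, and (\ref{range}) gives $0<\beta<\eta<1/2$, $\alpha>N\eta$ and $\gamma>N$. By a \textit{solution} to (\ref{eq}) we mean a non-negative continuous function $u$ which satisfies (\ref{eq}) in the sense of distributions and is such that $u$ and $\nabla u$ are bounded on $[\tau,T]\times\RR^N$ for $0<\tau<T$. When $u_0\in\BC(\RR^N)$ is non-negative, the solution to (\ref{eq}), (\ref{ic}) is the one given by \cite[Theorem~1.1]{BL08}. A solution $u\not\equiv0$ is \textit{singular} if
$$
u(t)\longrightarrow0\;\;\mbox{ in }\;\; L^1_{loc}(\RR^N\setminus\{0\})\;\;\mbox{ as }\;\; t\to0\,.
$$

\begin{thm}\label{th1}
Every singular solution $u$ is integrable for $t>0$ and has a mass $M:=\lim_{t\to0}\|u(t)\|_1\in(0,\infty]$. For each $M\in(0,\infty]$ there is exactly one singular solution $U_M$ of mass $M$. It is radially symmetric, non-increasing in $|x|$, and compactly supported in $x$. As $M\to\infty$, the fundamental solutions $U_M$ increase to the very singular solution $U:=U_\infty$, which has the form
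\beqn\label{vss}
U(t,x)=t^{-\alpha}f(|x|t^{-\beta})\,.
\eeqn
\end{thm}

The proof does not use \cite{Sh04,YY15}. We denote by $r_*$ the radius of the support of $f$, and we identify radial functions with their profiles. The domain of attraction of $U$ can now be described exactly.

\begin{thm}\label{th2}
Let $u_0\in\BC(\RR^N)$ be non-negative, $u_0\not\equiv0$, and let $u$ be the solution to (\ref{eq}), (\ref{ic}). Then
\beqn\label{conv}
\lim_{t\to\infty}t^\alpha\,\|u(t)-U(t)\|_\infty=0
\eeqn
if and only if
\beqn\label{tail}
\lim_{R\to\infty}R^{\gamma-N}\int_{\{|x|>R\}}u_0(x)\,dx=0\,.
\eeqn
\end{thm}

When $u_0$ is compactly supported, the support of $u(t)$ lies in a ball of radius $Ct^\beta$ for $t\ge1$ \cite{ATU04,BL08}. One would like to know where the interface actually is. The model result is that of V\'azquez \cite{Va83} for the one-dimensional porous medium equation, where the mass and the centre of mass determine the interface up to $o(1)$. Neither is conserved by (\ref{eq}), and the limit in (\ref{conv}) does not depend on $u_0$. A result of the same precision nevertheless holds, in every dimension. It involves the principal eigenvalue $\lambda$ of the linearization at $f$,
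\beqn\label{evp}
(p-1)\,r^{1-N}\left(r^{N-1}|f'|^{p-2}\psi'\right)'+\left(q|f'|^{q-1}+\beta r\right)\psi'+\alpha\psi=-\lambda\psi\;\;\mbox{ in }\;\;(0,r_*)\,.
\eeqn
The linearized operator is defined precisely in Section~\ref{lin}. We show there that its first three distinct eigenvalues, non-radial modes included, are $\lambda$, $\beta$ and a number $\mu_*$, with
$$
0<\lambda<\beta<\mu_*\le1\,.
$$
Let $K$ be the largest integer such that $K\lambda<1$.

\begin{thm}\label{th3}
There are real numbers $c_2,\dots,c_K$ and radial profiles $f_\eps$, defined for small $|\eps|$ and depending only on $N$, $p$, $q$, with the following property. Let $u_0\not\equiv0$ be non-negative, continuous and compactly supported. Then there are unique $\kappa\in\RR$ and $x_\infty\in\RR^N$ such that, for every $\mu\in(\beta,\mu_*)$ and all large $t$,
\beqn\label{fine}
\sup_{y\in\RR^N}\left|t^\alpha u(t,x_\infty+t^\beta y)-f_{\kappa t^{-\lambda}}(y)\right|\le C\,t^{-\mu}\,,
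\eeqn
\beqn\label{front}
B\left(x_\infty,R_\kappa(t)-Ct^{\beta-\mu}\right)\subset\{u(t)>0\}\subset B\left(x_\infty,R_\kappa(t)+Ct^{\beta-\mu}\right)\,,
\eeqn
where $C$ depends on $u_0$ and $\mu$, and
\beqn\label{radius}
R_\kappa(t):=r_*\,t^\beta\Big(1+\kappa\,t^{-\lambda}+\sum_{j=2}^Kc_j\,\kappa^j\,t^{-j\lambda}\Big)\,.
\eeqn
Moreover, $f_\eps=f+\eps\psi+o(\eps)$ uniformly as $\eps\to0$, where $\psi$ solves (\ref{evp}), is positive on $[0,r_*)$, and vanishes on $[r_*,\infty)$.
\end{thm}

Since $\lambda<\beta$, the distance between the interfaces of $u$ and $U$ tends to infinity unless $\kappa=0$. All the unbounded corrections are governed by the single number $\kappa$. Its main properties are listed next.

\begin{cor}\label{cor4}
In the setting of Theorem~\ref{th3}:
\begin{itemize}
\item[(i)] $\kappa$ and $x_\infty$ do not change if $u_0$ is replaced by $u(t)$, $t>0$. The map $u_0\mapsto\kappa$ is non-decreasing and takes every real value.
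\item[(ii)] $t^{\alpha+\lambda}\|u(t)-U(t)\|_\infty\to|\kappa|\,\|\psi\|_\infty$ as $t\to\infty$. Thus $t^{-\lambda}$ is the optimal rate in (\ref{conv}) for compactly supported data.
\item[(iii)] There is $M_1=M_1(N,p,q)>0$ such that, if $\kappa<0$ and $M:=M_1|\kappa|^{-(\alpha-N\beta)/\lambda}$, then $\|u(t,x_\infty+\cdot)-U_M(t)\|_\infty=O(t^{-\alpha-\mu})$ for every $\mu<\mu_*$.
\end{itemize}
\end{cor}

We finally return to the gradient estimates of \cite{BL08}. The optimal power $u^{(p-2)/(p-1)}$ is shown there to be Lipschitz continuous if $N=1$ or if $u_0$ is radially symmetric and non-increasing. In the other cases only a larger power is controlled. For large times no symmetry is needed.

\begin{thm}\label{th5}
Let $u_0$ be as in Theorem~\ref{th3}. There is $t_1>0$, depending on $u_0$, such that
\beqn\label{grad}
\left\|\nabla\left(u^{(p-2)/(p-1)}\right)(t)\right\|_\infty\le C(N,p,q)\ t^{-(1-\beta)/(p-1)}\;\;\mbox{ for }\;\; t\ge t_1\,.
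\eeqn
\end{thm}

The solution $U$ shows that both exponents in (\ref{grad}) are optimal. Eventual Lipschitz continuity of the pressure goes back to Caffarelli, V\'azquez and Wolanski \cite{CVW87} for the porous medium equation; see \cite{ZY92} for the $p$-Laplacian equation.

\medskip

A few words on the proofs are in order. No $L^1$-contraction is available for (\ref{eq}). Instead, the dilations which preserve the $p$-Laplacian equation map solutions to supersolutions. They thus define a distance which does not increase along the flow and which controls interfaces. Comparison with dilated solutions, and the construction of a minimal very singular solution from the fundamental ones, are classical for absorption terms of order zero \cite{KV92,KVe88}. We let the dilation parameter depend on the point of the graph of $f$. This is related to the changes of variables of Angenent \cite{An88} and Seis \cite{Se15} for the porous medium equation. In these coordinates the radial equation is given by a smooth map between two Banach spaces, although (\ref{eq}) degenerates both at the maximum point and at the interface. The coordinates are only applied to barriers, so that no regularity of the interface of $u$ is required. Theorem~\ref{th3} is then obtained by a compactness argument modelled on improvement of flatness, as in \cite{DS11}.

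Section~\ref{pre} collects comparison results and integral estimates. Fundamental solutions are studied in Section~\ref{fun}, and the proof of Theorem~\ref{th1} is completed in Section~\ref{ver}. Theorem~\ref{th2} is proved in Section~\ref{css}. After the spectral analysis of Section~\ref{lin}, we prove Theorem~\ref{th3} and Corollary~\ref{cor4} in Section~\ref{csid}, and Theorem~\ref{th5} in Section~\ref{ge}. The computation behind the barriers is carried out in the appendix.

\section{Preliminary estimates}\label{pre}

Unless otherwise indicated, $C$ and $C_i$ denote positive constants depending only on $N$, $p$, $q$. We write $g_1\asymp g_2$ if $g_2/C\le g_1\le Cg_2$. The radius of the smallest closed ball centred at $0$ which contains the support of $g$ is denoted by $\varrho[g]$, and $\cP u:=\partial_tu-\Delta_pu+|\nabla u|^q$.

\begin{lem}\label{comp}
Let $\Omega\subset\RR^N$ be open and let $u_1,u_2\in\BC([t_0,t_1]\times\overline\Omega)$ be such that $(t-t_0)^{1/p}\nabla u_i$ is bounded and the distribution $\cP u_i$ is a locally bounded function in $(t_0,t_1)\times\Omega$, $i=1,2$. If $u_1\le u_2$ on the parabolic boundary and $\cP u_1\le\cP u_2$ a.e. in $\{u_1>u_2\}$, then $u_1\le u_2$.
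\end{lem}

\noindent\textbf{Proof.} Let $\eps>0$, $w:=(u_1-u_2-\eps)_+$, $G:=|\nabla u_1|+|\nabla u_2|$ and $\zeta\in\mathcal C_0^\infty(\RR^N)$. Testing the difference of the equations with $w\zeta^2$, by means of Steklov averages, we find
$$
\frac12\frac d{dt}\int_\Omega w^2\zeta^2+\frac1C\int_\Omega G^{p-2}|\nabla w|^2\zeta^2\le C\int_\Omega\left(G^{p-2}|\zeta\nabla\zeta|+G^{q-1}\zeta^2\right)w|\nabla w|\,.
$$
By the Young inequality,
$$
\frac d{dt}\int_\Omega w^2\zeta^2\le C\int_\Omega\left(G^{p-2}|\nabla\zeta|^2+G^{2q-p}\zeta^2\right)w^2\,,
$$
and this extends to $\zeta=e^{-|x|}$ by approximation. Both $p-2$ and $2q-p$ lie in $(0,p)$, so that $\|G\|_\infty^{p-2}+\|G\|_\infty^{2q-p}$ is integrable in time. The Gronwall lemma gives $w=0$. \qed

\medskip

In particular, from any positive time on, a solution coincides with the one constructed in \cite{BL08}. By \cite[Lemma~4.1 and Eq.~(5.1)]{BL08} and comparison with the $p$-Laplacian equation, it satisfies for $t>s$
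\beqn\label{lip}
\|u(t)\|_\infty\le\|u(s)\|_\infty\,,\qquad\|\nabla u(t)\|_\infty\le C\,\|u(s)\|_\infty^{2/p}\,(t-s)^{-1/p}\,,
\eeqn
and, if $u(s)$ is integrable,
\beqn\label{mass}
\|u(t)\|_1+\int_s^t\|\nabla u\|_q^q\,d\tau=\|u(s)\|_1\,,\qquad\|u(t)\|_\infty\le C\,\|u(s)\|_1^{p\eta}\,(t-s)^{-N\eta}\,.
\eeqn
We also recall that bounds on $u$, $\nabla u$ and $\partial_tu-\Delta_pu$ imply interior H\"older estimates for $u$ and $\nabla u$ \cite{DB93,DF85}. Hence a sequence of solutions which is bounded on $[\tau,\infty)\times\RR^N$ for each $\tau>0$ has a subsequence which converges to a solution, locally uniformly and together with its gradient. We refer to this fact as \textit{compactness}.

Two groups of scalings will be used:
$$
(\cT_\ell u)(t,x):=\ell^\alpha u(\ell t,\ell^\beta x)\,,\qquad(\cS_cg)(x):=e^{ac}g(e^{-c}x)\,,\qquad a:=\frac p{p-2}\,.
$$
The first one preserves (\ref{eq}). For the second one, if $u$ is a solution, then
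$$
\cP(\cS_cu)=\left(1-e^{-bc}\right)|\nabla\cS_cu|^q\,,\qquad b:=\frac{2q-p}{p-2}>0\,.
$$
By Lemma~\ref{comp}, for two solutions $u$, $\hat u$ and $c\ge0$,
\beqn\label{order}
u(t_0)\le\cS_c\hat u(t_0)\quad\Longrightarrow\quad u(t)\le\cS_c\hat u(t)\;\;\mbox{ for }\;\;t\ge t_0\,.
\eeqn
For non-negative continuous functions we define
$$
\cD(g_1,g_2):=\inf\left\{c\ge0\ :\ \cS_{-c}g_2\le g_1\le\cS_cg_2\right\}\in[0,\infty]\,.
$$
Then $t\mapsto\cD(u(t),\hat u(t))$ is non-increasing. Also, $\cD$ is unchanged if both arguments are multiplied by the same positive constant or composed with the same dilation. If $g_2$ is radially non-increasing, the two inequalities in the definition hold for all $c\ge\cD(g_1,g_2)$.

Let $g\not\equiv0$ be continuous, radially non-increasing and compactly supported. For $c>0$ we have $\cS_cg>g$ on $\{|x|<e^c\varrho[g]\}$ and $g>\cS_{-c}g$ on the support of $\cS_{-c}g$. Therefore, for $g_n\ge0$,
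\beqn\label{crit}
\|g_n-g\|_\infty\to0\;\;\mbox{ and }\;\;\limsup_{n\to\infty}\varrho[g_n]\le\varrho[g]\quad\Longrightarrow\quad\cD(g_n,g)\to0\,.
\eeqn

\begin{lem}\label{half}
Let $u$ be a solution, $0<t_0<t_1$, $|\omega|=1$, $R>0$ and $\eps\ge0$. Assume that $u(t_0)\le\eps$ in $\{x\cdot\omega\ge R\}$.
\begin{itemize}
\item[(i)] We have $u(t_1,x)\le\eps+C(x\cdot\omega-R)^{-\gamma}$ for $x\cdot\omega>R$.
\item[(ii)] If $u\le L$ on $[t_0,t_1]\times\{x\cdot\omega=R\}$, then $u(t_1,x)\le\eps$ for $x\cdot\omega\ge R+C\left(L^{p-2}(t_1-t_0)\right)^{1/p}$.
\end{itemize}
\end{lem}

\noindent\textbf{Proof.} Since $(\gamma+1)(q-p+1)=1$, the right-hand side in (i) is a stationary solution for a suitable $C$. We apply Lemma~\ref{comp} in $\{x\cdot\omega>R+\delta\}$ with $\delta$ small. For (ii), let $\tau:=t_1-t_0$. The travelling wave
$$
\eps+c^{1/(p-2)}\left(\frac{p-2}{p-1}\,\big(c(t-t_0+\tau)+R-x\cdot\omega\big)_+\right)^{(p-1)/(p-2)}
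$$
solves the $p$-Laplacian equation and is thus a supersolution to (\ref{eq}). It is at least $L$ on $[t_0,t_1]\times\{x\cdot\omega=R\}$ if $c\tau=C(L^{p-2}\tau)^{1/p}$, and Lemma~\ref{comp} applies again. \qed

\medskip

We turn to integral estimates, and set
$$
k:=\frac q{q-p+1}=\gamma+\frac1\beta>N\,,\qquad\theta:=(N+1)(q_*-q)\eta=\frac{2q-p}p\,(\alpha-N\eta)>0\,.
$$
The case $\nu=1$ of (\ref{mom}) below is also used in \cite{IL14}, as is the stationary barrier above.

\begin{lem}\label{integ}
Let $u$ be a solution.
\begin{itemize}
\item[(i)] For $\nu\ge1$ and non-negative $\zeta\in\mathcal C_0^1(\RR^N)$,
\beqn\label{mom}
\frac d{dt}\int u^\nu\zeta^k\,dx\le C\nu\int u^{\nu-1}|\nabla\zeta|^k\,dx\,.
\eeqn
\item[(ii)] If $\int_{\{|x|>1\}}u(t)\,dx\le L$ for $t\in(0,1)$, then $\|u(1)\|_\infty\le C(L)$.
\item[(iii)] If $\|u(t)\|_1\le M$ for all $t>0$ and $\zeta\in\mathcal C_0^1(\RR^N)$, then
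\beqn\label{trace}
\left|\int(u(t)-u(s))\,\zeta\,dx\right|\le C(M,\zeta)\ t^{\theta(p-1)/q}\,,\quad0<s<t\le1\,.
\eeqn
\end{itemize}
\end{lem}

\noindent\textbf{Proof.} (i) We test (\ref{eq}) with $\nu(u+\eps)^{\nu-1}\zeta^k$, drop the term containing $|\nabla u|^p$, and let $\eps\to0$. It remains to use the Young inequality in the form
$$
k\,|\nabla u|^{p-1}\zeta^{k-1}|\nabla\zeta|\le|\nabla u|^q\zeta^k+C\,|\nabla\zeta|^k\,.
$$

(ii) The Poincar\'e inequality in $B(0,2)$ gives $y(t):=\|u(t)\|_1\le CL+C\|\nabla u(t)\|_q$. By (\ref{mass}), $Cy'\le-(y-CL)_+^q$ in $(0,1)$. Since $q>1$, we get $y(1/2)\le C(L)$ and conclude with the second part of (\ref{mass}).

(iii) Let $\vartheta:=(2q-p)/q\in(0,1)$. Testing (\ref{eq}) with $(u+\eps)^\vartheta-\eps^\vartheta$ and letting $\eps\to0$ gives
$$
\int_t^{2t}\!\!\int_{\{u>0\}}u^{\vartheta-1}|\nabla u|^p\le CM\,\|u(t)\|_\infty^\vartheta\,.
$$
As $|\nabla u|^q=(u^{\vartheta-1}|\nabla u|^p)^{q/p}u^{(p-q)/p}$, the H\"older inequality and (\ref{mass}) yield
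$$
\int_t^{2t}\|\nabla u\|_q^q\,d\tau\le CM\left(t^\alpha\|u(t)\|_\infty\right)^{(2q-p)/p}\le C(M)\,t^\theta\,.
$$
Summing over dyadic intervals, we obtain $\int_0^t\|\nabla u\|_q^q\,d\tau\le C(M)t^\theta$. Since $p-1<q$, (\ref{trace}) follows from (\ref{eq}) and the H\"older inequality. \qed

\section{Fundamental solutions}\label{fun}

We begin with bounds which are shared by all singular solutions.

\begin{lem}\label{univ}
Let $u$ be a singular solution. Then
\beqn\label{ub}
\|u(t)\|_\infty\le C\,t^{-\alpha}\;\;\mbox{ and }\;\;\varrho[u(t)]\le C\,t^\beta\,,\quad t>0\,,
\eeqn
and its mass $M\in(0,\infty]$ is well defined. If $M<\infty$, then also
\beqn\label{ubM}
\|u(t)\|_\infty\le C(M)\,t^{-N\eta}\;\;\mbox{ and }\;\;\varrho[u(t)]\le C(M)\,t^\eta\,,\quad t>0\,.
\eeqn
\end{lem}

\noindent\textbf{Proof.} We integrate (\ref{mom}) over $(0,t)$, with $\nu=1$ and a cut-off function equal to $1$ on $\{R\le|x|\le R'\}$ and supported in $\{R/2\le|x|\le2R'\}$. Since $k>N$, letting $R'\to\infty$ gives
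\beqn\label{tail0}
\int_{\{|x|>R\}}u(t)\,dx\le C\,t\,R^{N-k}\,.
\eeqn
Thus $u(t)$ is integrable, and $M$ exists and is positive by (\ref{mass}). Lemma~\ref{integ}~(ii) gives $\|u(1)\|_\infty\le C$. Applied to the singular solutions $\cT_\ell u$, this is the first bound in (\ref{ub}). By (\ref{lip}) we also have $\|\nabla u(t)\|_\infty\le Ct^{-\alpha-\beta}$.

We next show that $u(t)\to0$ as $t\to0$, uniformly on $\{|x|\ge R\}$ for each $R>0$. Call $\nu\ge1$ admissible if, whenever $0<\rho<R$,
$$
\sup_{0<t<1}\ \sup_{|x_0|\ge R}\ t^{-\nu}\int_{B(x_0,\rho)}u(t)^\nu\,dx<\infty\,.
$$
By (\ref{tail0}), $\nu=1$ is admissible. Let $\nu$ be admissible and $\nu':=\nu+\min\{1,1/(2\alpha)\}$. On the balls under consideration, the integral of $u(t)^{\nu'}$ is $O(t^{\nu-1/2})$ and thus tends to zero. That of $u(t)^{\nu'-1}$ is $O(t^{\nu'-1})$ by the H\"older inequality. Integrating (\ref{mom}) over $(0,t)$, with a cut-off function supported in a slightly larger ball, shows that $\nu'$ is admissible. There is thus an admissible $\nu>N(\alpha+\beta)$. If $u(t,x_0)\ge\eps$ with $|x_0|\ge R$, the gradient bound shows that the integral of $u(t)^\nu$ over $B(x_0,R/2)$ is at least $c(\eps,R)\,t^{N(\alpha+\beta)}$. This is impossible for small $t$, whence the claim.

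Letting $t_0\to0$, $\eps\to0$ and then $R\to0$ in Lemma~\ref{half}~(i), we obtain $u(t,x)\le C|x|^{-\gamma}$. In the same way, Lemma~\ref{half}~(ii) with $R=1$ now gives $\varrho[u(1)]\le C$, and (\ref{ub}) follows by scaling.

If $M<\infty$, the first bound in (\ref{ubM}) comes from (\ref{mass}). Lemma~\ref{half}~(ii) then gives $\varrho[u(2t)]\le\varrho[u(t)]+C(M)t^\eta$. Since $\varrho[u(t)]\to0$ as $t\to0$, a dyadic summation ends the proof. \qed

\begin{prop}\label{fund}
For $M\in(0,\infty)$ there is a unique singular solution $U_M$ of mass $M$. It is radially symmetric and non-increasing, and $U_M\le\hat u$ for every singular solution $\hat u$ of mass $\hat M\in[M,\infty]$.
\end{prop}

\noindent\textbf{Proof. Step~1: existence.} Let $(g_n)$ be non-negative continuous functions with $\|g_n\|_1=M$ and $\varrho[g_n]\to0$. By (\ref{mass}) and compactness, a subsequence of the corresponding solutions converges to a solution $u$ with $\|u(t)\|_1\le M$. By (\ref{trace}), $u(t)\to M\delta_0$ in the sense of distributions as $t\to0$. Thus $u$ is a singular solution of mass $M$. If the $g_n$ are radially symmetric and non-increasing, so is $u(t)$ by \cite[Theorem~1.2]{BL08}.

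\smallskip

\noindent\textbf{Step~2: small times.} Let $u$ be any singular solution of mass $M$, and put $u_\ell(t,x):=\ell^{N\eta}u(\ell t,\ell^\eta x)$. Then
$$
\partial_tu_\ell-\Delta_pu_\ell+\ell^\theta|\nabla u_\ell|^q=0\,,
$$
and $u_\ell$ satisfies (\ref{lip}) and (\ref{ubM}). Any limit point as $\ell\to0$ is therefore a non-negative solution to the $p$-Laplacian equation, with mass $M$ and with support in $\{|x|\le C(M)t^\eta\}$. By the uniqueness theorem of Kamin and V\'azquez \cite{KV88} for the initial datum $M\delta_0$, it is the Barenblatt solution $\mathcal B_M$. Hence $u_\ell\to\mathcal B_M$ uniformly on $[t_0,1]\times\RR^N$ for each $t_0\in(0,1)$.

Let $R:=\varrho[\mathcal B_M(1)]$ and choose $t_0$ with $C(M)t_0^\eta<R$. On $\{|x|\ge R\}$, the function $u_\ell$ vanishes at time $t_0$ and tends to zero uniformly for $t\in[t_0,1]$. Lemma~\ref{half}~(ii) is invariant under the present scaling and gives $\limsup_{\ell\to0}\varrho[u_\ell(1)]\le R$. By (\ref{crit}),
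\beqn\label{small}
\lim_{t\to0}\cD(u(t),\mathcal B_M(t))=0\,.
\eeqn

\noindent\textbf{Step~3: comparison.} Let $\hat u$ be a singular solution of mass $\hat M\in[M,\infty)$ and let $c>0$. For all small $t$, (\ref{small}) gives
$$
u(t)\le\cS_c\mathcal B_M(t)\le\cS_c\mathcal B_{\hat M}(t)\le\cS_{2c}\hat u(t)\,.
$$
By (\ref{order}), $u\le\cS_{2c}\hat u$ in $Q_\infty$, and $u\le\hat u$ follows as $c\to0$. Taking $\hat M=M$ proves uniqueness. If $\hat M=\infty$, we apply Step~1 with $g_n:=M\hat u(1/n)/\|\hat u(1/n)\|_1$. For large $n$ we have $g_n\le\hat u(1/n)$, so that $U_M\le\hat u$ in the limit. \qed

\section{The very singular solution}\label{ver}

By Proposition~\ref{fund}, (\ref{ub}) and compactness, $U_M$ increases as $M\to\infty$ to a singular solution $U$ of infinite mass, which lies below any other one. Uniqueness gives $\cT_\ell U_M=U_{\ell^{\alpha-N\beta}M}$. Hence $\cT_\ell U=U$, and $U$ has the form (\ref{vss}) with a non-increasing, compactly supported profile $f\not\equiv0$ in $\mathcal C^1(\RR^N)$.

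In the variables $v(s,y):=e^{\alpha s}u(e^s,e^{\beta s}y)$, equation (\ref{eq}) becomes
\beqn\label{res}
\partial_sv=\cN v:=\Delta_pv-|\nabla v|^q+\beta\,y\cdot\nabla v+\alpha v\,,
\eeqn
and $\cN f=0$. The results of Section~\ref{pre} are applied to (\ref{res}) through this change of variables. For $r\in(0,r_*)$ we put
$$
d:=r_*-r\,,\qquad z:=-f'\,,\qquad F:=z^{p-1}\,,\qquad h:=af+rz\,,\qquad\chi:=\frac{rz}h\in[0,1]\,.
$$
The function $h$ is the derivative of $\cS_cf$ at $c=0$, and the equation $\cN f=0$ reads
\beqn\label{ode}
\left(r^{N-1}F\right)'=r^{N-1}\left(\alpha f-\beta rz-z^q\right)\,.
\eeqn

\begin{lem}\label{prof}
In $(0,r_*)$ the function $f$ is smooth, and
\beqn\label{as1}
f\asymp d^{(p-1)/(p-2)}\,,\qquad F\asymp rf\,,\qquad z\asymp r^{1/(p-1)}d^{1/(p-2)}\,,\qquad h\asymp d^{1/(p-2)}\,,
\eeqn
\beqn\label{as2}
|F'|\le Ch\,,\qquad|\chi'|\le C\,\frac zh\le C\,.
\eeqn
\end{lem}

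\noindent\textbf{Proof.} At a zero of $z$ in $(0,r_*)$ the non-negative function $r^{N-1}F$ would have a positive derivative by (\ref{ode}). Thus $z>0$, and $f$ is smooth in $(0,r_*)$. As $r\to0$, (\ref{ode}) gives $F\sim\alpha f(0)r/N$. Next,
$$
\left(r^{N-1}F-\beta r^Nf\right)'=r^{N-1}\left((\alpha-N\beta)f-z^q\right)\,,\qquad\int_r^{r_*}(f+z^q)\le f(r)\Big(d+\sup_{(r,r_*)}z^{q-1}\Big)\,.
$$
Since $f(r_*)=z(r_*)=0$, we get $F\sim\beta r_*f$ as $r\to r_*$. The derivative of $f^{(p-2)/(p-1)}$ thus has a finite negative limit at $r_*$, and (\ref{as1}) follows. The bound on $F'$ comes from (\ref{ode}) and (\ref{as1}). It implies $|rz'|=rz|F'|/((p-1)F)\le Czh/f$, and hence $|h'|\le Czh/f$. As $\chi=1-af/h$, the bound on $\chi'$ follows. \qed

\medskip

We introduce the weights
$$
E(r):=\exp\left(\int_0^r\frac{qz^{q-1}+\beta\rho}{(p-1)z^{p-2}}\,d\rho\right)\,,\qquad m:=r^{N-1}Eh^2\,,\qquad m_1:=(p-1)z^{p-2}m\,.
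$$
By (\ref{ode}), $(p-1)(\ln(Ez))'=\alpha f/F+(q-1)z^{q-p+1}-(N-1)/r$, which is bounded near $r_*$. Consequently,
\beqn\label{as3}
E\asymp\frac1h\,,\qquad m\asymp r^{N-1}d^{1/(p-2)}\,,\qquad m_1\asymp r^{N-1/(p-1)}d^{(p-1)/(p-2)}\,.
\eeqn

We can now describe the barriers. Let $Y:=\BC((0,r_*))$, and let $X$ be the Banach space of functions $\sigma\in\mathcal C^2((0,r_*))$ such that
$$
\sigma\,,\qquad D_1\sigma:=\frac hz\,\sigma'\,,\qquad D_2\sigma:=\frac Fh\,(D_1\sigma)'
$$
belong to $Y$, with the sum of the three supremum norms. Elements of $X$ are Lipschitz continuous and so extend to $[0,r_*]$. Let $\mathcal O:=\{\sigma\in X:\|D_1\sigma\|_\infty<1/2\}$. For $\sigma\in\mathcal O$ we have $1+r\sigma'=1+\chi D_1\sigma>1/2$. Thus $r\mapsto re^{\sigma(r)}$ is increasing, and we may define
\beqn\label{defV}
V[\sigma](y):=e^{a\sigma(r)}f(r)\;\;\mbox{ if }\;\;|y|=re^{\sigma(r)}\,,\qquad V[\sigma](y):=0\;\;\mbox{ if }\;\;|y|\ge r_*e^{\sigma(r_*)}\,.
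\eeqn
In the next lemma, functions of $y$ are evaluated at $|y|=re^{\sigma(r)}$.

\begin{lem}\label{key}
\begin{itemize}
\item[(i)] For $\sigma\in\mathcal O$, $V[\sigma]$ is a radially non-increasing function in $\mathcal C^1(\RR^N)$ with $|\nabla V[\sigma]|\asymp e^{(a-1)\sigma}z$. It is non-decreasing with respect to $\sigma$, and it converges to $V[0]=f$ in $\mathcal C^1(\RR^N)$ as $\sigma\to0$ in $X$. For $c\in\RR$, $V[\sigma+c]=\cS_cV[\sigma]$.
\item[(ii)] There is a $\mathcal C^\infty$-smooth map $\cF:\mathcal O\to Y$ such that, for every $\mathcal C^1$-curve $s\mapsto\sigma(s)\in\mathcal O$,
\beqn\label{VF}
\partial_sV[\sigma]=\frac{e^{a\sigma}h}{1+r\sigma'}\ \partial_s\sigma\,,\qquad\cN V[\sigma]=\frac{e^{a\sigma}h}{1+r\sigma'}\ \cF(\sigma)
\eeqn
in the sense of distributions in the whole space, the right-hand sides being extended by zero.
\item[(iii)] For $c\in\RR$ and $\phi\in X$ we have $\cF(c)=-(e^{bc}-1)z^q/h$,
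\beqn\label{defL}
\cF'(0)\phi=\cL\phi:=\frac{(m_1\phi')'}m-\frac{bz^q}h\,\phi\,,
\eeqn
and $|\cF'(c)\phi-\cL\phi|\le Ce^{b|c|}\,\|\phi\|_X\,z^q/h$.
\item[(iv)] If $\phi\in\mathcal C^2((0,r_*))$, $m_1\phi'\to0$ at $0$ and at $r_*$, and $(m_1\phi')'/m$ is bounded, then $\phi\in X$.
\end{itemize}
\end{lem}

The proof is given in the appendix. By (\ref{VF}), $V[\sigma]$ is a supersolution to (\ref{res}) where $\partial_s\sigma\ge\cF(\sigma)$, and a subsolution where $\partial_s\sigma\le\cF(\sigma)$.

The function $\cF(c)$ has the sign of $-c$, but it vanishes at both ends of $(0,r_*)$. To correct this, we define $\Psi$ near these ends by $\Psi(0)=\Psi(r_*)=1$ and
$$
m_1\Psi'=-2\int_0^rm\;\;\mbox{ near }\;\;0\,,\qquad m_1\Psi'=2\int_r^{r_*}m\;\;\mbox{ near }\;\;r_*\,.
$$
This is possible by (\ref{as3}). We extend $\Psi$ smoothly to $(0,r_*)$, with values in $[1/2,1]$. By Lemma~\ref{key}~(iv), there is a compact interval $I\subset(0,r_*)$ such that
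\beqn\label{Psi}
\Psi\in X\,,\qquad\frac12\le\Psi\le1\,,\qquad\cL\Psi\le-2\;\;\mbox{ in }\;\;(0,r_*)\setminus I\,.
\eeqn

\begin{prop}\label{attr}
Given $0<\eps<c_0$, there is $S>0$ such that every solution $v$ to (\ref{res}) with $\cD(v(s_0),f)\le c_0$ satisfies $\cD(v(s),f)\le2\eps$ for $s\ge s_0+S$.
\end{prop}

\noindent\textbf{Proof.} By Lemma~\ref{key}, as $\delta\to0$,
$$
\cF(c+\delta\Psi)=-\left(e^{bc}-1+O(\delta)\right)\frac{z^q}h+\delta\,\cL\Psi+O(\delta^2)\,,
$$
uniformly for $|c|\le c_0$ and $r\in(0,r_*)$. On $I$ the function $z^q/h$ has a positive lower bound, and outside $I$ we have (\ref{Psi}). We may thus fix $\delta\in(0,\eps)$ such that
$$
\cF(c+\delta\Psi)\le-\delta\;\;\mbox{ and }\;\;\cF(-c-\delta\Psi)\ge\delta\;\;\mbox{ for all }\;\;c\in[\eps,c_0]\,.
$$
Let $S:=(c_0-\eps)/\delta$ and $\sigma(s):=c_0-\delta(s-s_0)+\delta\Psi$. On $[s_0,s_0+S]$, $V[\sigma]$ is a supersolution and $V[-\sigma]$ is a subsolution, so that $V[-\sigma]\le v\le V[\sigma]$. Hence $\cD(v(s_0+S),f)\le2\eps$, and this bound persists by (\ref{order}). \qed

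\medskip

\noindent\textbf{Proof of Theorem~\ref{th1}.} Only the uniqueness for $M=\infty$ is left. Let $u$ be a singular solution of infinite mass. By Proposition~\ref{fund} and (\ref{ub}), there is $c_0>0$ such that $U\le u\le\cS_{c_0}U$ in $Q_\infty$. Thus $\cD(v(s_0),f)\le c_0$ for all $s_0\in\RR$. Letting $s_0\to-\infty$ and then $\eps\to0$ in Proposition~\ref{attr} gives $v\equiv f$. \qed

\section{Convergence to self-similarity}\label{css}

\noindent\textbf{Proof of Theorem~\ref{th2}.} Put $u_\ell:=\cT_\ell u$. Then (\ref{conv}) means that $u_\ell(t)\to U(t)$ uniformly as $\ell\to\infty$, for one or equivalently for every $t>0$. Condition (\ref{tail}) means that $\int_{\{|x|>R\}}u_\ell(0)\,dx\to0$ for every $R>0$.

Assume (\ref{tail}). As in the proof of (\ref{tail0}), we infer from (\ref{mom}) that
\beqn\label{tail1}
\int_{\{|x|>2R\}}u_\ell(t)\,dx\le\int_{\{|x|>R\}}u_\ell(0)\,dx+C\,t\,R^{N-k}\,.
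\eeqn
By Lemma~\ref{integ}~(ii), $\|u_\ell(1)\|_\infty$ is bounded for $\ell\ge1$. In other words, $t^\alpha\|u(t)\|_\infty$ is bounded, and compactness applies to $(u_\ell)$. Let $\bar u$ be a limit point as $\ell\to\infty$. By (\ref{tail1}), $\bar u(t)\to0$ in $L^1_{loc}(\RR^N\setminus\{0\})$ as $t\to0$.

Choose $x_0$ with $u_0(x_0)>0$ and $c_0>0$ with $f\le\cS_{c_0}(u_0(x_0+\cdot))$. By (\ref{order}), $u(t,x_0+\cdot)\ge\cS_{-c_0}U(t+1)$, whence $\bar u\ge\cS_{-c_0}U$. So $\bar u$ is a singular solution of infinite mass, and $\bar u=U$ by Theorem~\ref{th1}. Thus $u_\ell(1)\to U(1)$ locally uniformly. The convergence also holds in $L^1(\RR^N)$ by (\ref{tail1}), and then uniformly because the gradients are bounded.

Conversely, assume (\ref{conv}). We claim that $\int_{\{1<|x|<2\}}u_\ell(0)\,dx\to0$. Otherwise there are $M>0$, a sequence $\ell\to\infty$, and continuous functions $0\le g_\ell\le u_\ell(0)$ of mass $M$ supported in $\{1/2\le|x|\le3\}$. Let $\zeta\in\mathcal C_0^1(\RR^N\setminus\{0\})$ be non-negative and equal to $1$ on this annulus. We apply (\ref{trace}) to the solutions with initial data $g_\ell$ and compare them with $u_\ell$. This gives $t_0>0$, independent of $\ell$, such that $\int u_\ell(t)\zeta\,dx\ge M/2$ for $t\le t_0$. Then $\int U(t)\zeta\,dx\ge M/2$ for $t\le t_0$, which contradicts (\ref{ub}). We have shown that
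$$
\lim_{R\to\infty}R^{\gamma-N}\int_{\{R<|x|<2R\}}u_0\,dx=0\,.
$$
As $\gamma>N$, a dyadic summation gives (\ref{tail}). \qed

\medskip

If $u_0$ is moreover compactly supported, then $\cD(u_0(x_0+\cdot),f)<\infty$ with $x_0$ as above. By (\ref{order}) and Proposition~\ref{attr}, $\cD(u(t,x_0+\cdot),U(t+1))\to0$ as $t\to\infty$. In particular $t^{-\beta}\varrho[u(t)]\to r_*$, and (\ref{conv}) and (\ref{crit}) give
\beqn\label{Dconv}
\lim_{t\to\infty}\cD(u(t),U(t))=0\,.
\eeqn

\section{The linearized equation}\label{lin}

Let $B:=B(0,r_*)$, $r=|y|$, $\omega:=y/r$ and $A:=z^{p-2}\left({\rm Id}+(p-2)\,\omega\otimes\omega\right)$. The linearization of $\cN$ at $f$ is
$$
Lw:={\rm div}(A\nabla w)+\left(qz^{q-1}+\beta r\right)\partial_rw+\alpha w=\frac1E\,{\rm div}(EA\nabla w)+\alpha w\,.
$$
Differentiating $\cN(\cS_cf)$ at $c=0$ gives $Lh=-bz^q$. This holds across the origin, since $A\nabla h=O(r)$. Hence
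$$
\cL g:=\frac{L(hg)}h=\frac1{Eh^2}\,{\rm div}\left(Eh^2A\nabla g\right)-\frac{bz^q}h\,g\,,
$$
in agreement with (\ref{defL}) for radial functions. Let $d\mathfrak m:=Eh^2dy$, and let $H$ be the Hilbert space of functions $g\in W^{1,1}_{loc}(B)$ such that
$$
\|g\|_H^2:=\int_B\left(A\nabla g\cdot\nabla g+g^2\right)d\mathfrak m<\infty\,.
$$
Recall that $A\asymp r^{(p-2)/(p-1)}d\ {\rm Id}$ and $Eh^2\asymp d^{1/(p-2)}$. Standard cut-off functions $\zeta_\eps$, equal to $0$ for $d<\eps$ and to $1$ for $d>2\eps$, therefore satisfy
\beqn\label{cut}
\int_BA\nabla\zeta_\eps\cdot\nabla\zeta_\eps\,d\mathfrak m\le C\,\eps^{1/(p-2)}\,.
\eeqn
It follows that $\mathcal C_0^\infty(B)$ is dense in $H$: one truncates, multiplies by $\zeta_\eps$ and mollifies, the weight $r^{(p-2)/(p-1)}$ being in the Muckenhoupt class $A_2$. Next, we apply on each ray the Hardy inequality
$$
\int_0^1\rho^j\phi^2\,d\rho\le C(j)\int_0^1\rho^{j+2}\left(\phi'^2+\phi^2\right)d\rho\,,\quad j>-1\,,
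$$
with $j=N-3/2$ near $0$ and $j=1/(p-2)-1$ near $r_*$. We obtain $\int_Bg^2r^{-1/2}d^{-1}\,d\mathfrak m\le C\|g\|_H^2$. Together with the Rellich theorem in annuli, this shows that $H$ is compactly embedded in $L^2(\mathfrak m)$. The form
$$
\int_B\Big(A\nabla g\cdot\nabla g+\frac{bz^q}h\,g^2\Big)\,d\mathfrak m\,,\quad g\in H\,,
$$
thus defines $-\cL$ as a positive self-adjoint operator in $L^2(\mathfrak m)$ with compact resolvent. Let $\lambda>0$ be its smallest eigenvalue.

\begin{prop}\label{spec}
\begin{itemize}
\item[(i)] The eigenvalue $\lambda$ is simple, and it has a radial eigenfunction $\phi_1\in X$ with $\min_{[0,r_*]}\phi_1>0$ and $\phi_1(r_*)=1$.
\item[(ii)] For $\nu\in(\lambda,1)$ and $g\in Y$, the equation $\cL\phi+\nu\phi=g$ has a solution $\phi\in X$.
\item[(iii)] We have $\lambda<\beta$. The second eigenvalue of $-\cL$ is $\beta$, with eigenspace $\{\xi\cdot\nabla f/h:\xi\in\RR^N\}$, and the next one is a number $\mu_*\in(\beta,1]$.
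\end{itemize}
\end{prop}

\noindent\textbf{Proof.} We decompose into spherical harmonics of degree $l$, that is, into even and odd parts if $N=1$. In degree $l$ the form is a multiple of
\beqn\label{forml}
\int_0^{r_*}\left[m_1\phi'^2+\left(l(l+N-2)\,\frac{z^{p-2}}{r^2}+\frac{bz^q}h\right)m\,\phi^2\right]dr\,,
\eeqn
with the constraint $\phi(0)=0$ if $N=l=1$. Replacing $\phi$ by $|\phi|$, one sees as usual that the lowest eigenvalue of (\ref{forml}) is simple and is the only one with an eigenfunction of constant sign. This eigenfunction does not vanish in $(0,r_*)$. The value $\lambda$ is attained for $l=0$.

\smallskip

\noindent\textbf{Step~1: regularity.} Let $\phi\in H$ be a radial weak solution to $\cL\phi+\nu\phi=g\in Y$, with $\nu\in\RR$. We claim that $\phi\in X$; the constants in this step may depend on $\phi$, $\nu$ and $g$. We have $\phi\in\mathcal C^2((0,r_*))$ and $|(m_1\phi')'|\le Cm(1+|\phi|)$. Test functions which are constant near the ends show that $m_1\phi'\to0$ at $0$ and at $r_*$.

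Let $\rho$ denote the distance to one of the ends. By (\ref{as3}), near this end $m\asymp\rho^{n-1}$ and $m_1\ge\rho^n/C$, with $n=N$ or $n=(p-1)/(p-2)$. Viewing $\phi$ as a function of $\rho$, we obtain
$$
|\phi'(\rho)|\le C\rho^{-n}\int_0^\rho\tau^{n-1}\left(1+|\phi(\tau)|\right)d\tau\,.
$$
The Cauchy-Schwarz inequality gives $|\phi'|\le C\rho^{-n/2}$, and hence $|\phi|\le C\rho^{-n/2}$. Further, a bound $|\phi|\le C\rho^{-j}$ with $0\le j<n$ implies $|\phi'|\le C\rho^{-j}$, and hence $|\phi|\le C\rho^{-(j-1/2)_+}$. After finitely many steps $\phi$ is bounded, and $\phi\in X$ by Lemma~\ref{key}~(iv).

In particular, a positive eigenfunction $\phi_1$ for $\lambda$ belongs to $X$. Since $z^q/h\to0$ at both ends, $(m_1\phi_1')'<0$ near them. So $\phi_1$ decreases near $0$ and increases near $r_*$, which proves (i).

\smallskip

\noindent\textbf{Step~2: the second radial eigenvalue.} Differentiating $U(t+\tau)$ at $\tau=0$ shows that $\psi_2:=\alpha f-\beta rz$ satisfies $L\psi_2=-\psi_2$ in $(0,r_*)$. The function $\phi_2:=\psi_2/h=\alpha(1-\chi)/a-\beta\chi$ is Lipschitz continuous by (\ref{as2}). It is thus an eigenfunction of $-\cL$ for the eigenvalue $1$. It is positive at $0$ and negative at $r_*$, and its zeros are simple. At such a zero $z=\gamma f/r$, and (\ref{ode}) gives
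$$
\frac{\psi_2'}z=-\alpha-\beta+\frac\beta{p-1}\left(N-1+(\gamma\,r^\gamma f)^{q-p+1}\right)\,.
$$
Suppose that $\psi_2$ has at least two zeros, and let $r_1<r_2$ be the first two. Then $\psi_2'(r_1)<0<\psi_2'(r_2)$, which forces $r_1^\gamma f(r_1)<r_2^\gamma f(r_2)$. But $(r^\gamma f)'=r^{\gamma-1}\psi_2/\beta<0$ in $(r_1,r_2)$. So $\phi_2$ has exactly one zero.

Suppose now that $\phi$ is a radial eigenfunction for some $\nu\in(\lambda,1)$. It vanishes somewhere in $(0,r_*)$, so that $\phi_2$ has no zero in some connected component $(r_1,r_2)$ of $\{\phi\ne0\}$. After changing signs, both functions are positive there. The Wronskian $m_1(\phi'\phi_2-\phi\phi_2')$ is then non-negative at $r_1$ and non-positive at $r_2$, as it vanishes at $0$ and $r_*$. Its derivative is $(1-\nu)m\phi\phi_2>0$, a contradiction. There is thus no radial eigenvalue in $(\lambda,1)$, and (ii) follows from the Fredholm alternative and Step~1.

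\smallskip

\noindent\textbf{Step~3: non-radial modes.} By (\ref{as2}), the gradient of $\partial_if/h=-\chi y_i/r^2$ is $O(r^{-(p-2)/(p-1)})$, so that this function belongs to $H$. The flux $|\nabla f|^{p-2}\nabla f=-F\omega$ is Lipschitz continuous, and differentiating $\cN f=0$ gives $L\partial_if=-\beta\,\partial_if$ in the sense of distributions in $B$. As $z/h>0$, the lowest eigenvalue of (\ref{forml}) for $l=1$ is $\beta$. For $N\ge2$ and $l\ge2$ the form is strictly larger, and all its eigenvalues exceed $\beta$.

Finally, the Rayleigh quotient of $z/h$ for $l=0$ is at most $\beta$. This function vanishes at $0$ and so is not a multiple of $\phi_1$. Hence $\lambda<\beta$. Since $\beta<1$, (iii) follows with the help of Step~2. \qed

\medskip

We set $\psi:=h\phi_1$, extended by zero, and fix a compact interval $I'\subset(0,r_*)$ containing $I$ in its interior.

\begin{lem}\label{decay}
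Let $g$ be a weak solution to $\partial_sg=\cL g$ in $(0,\infty)\times B$ such that $|g|\le1$ and $A\nabla g\cdot\nabla g\in L^1_{loc}((0,\infty)\times B)$. Then
$$
g(s)=c\,e^{-\lambda s}\phi_1+e^{-\beta s}\,\frac{\xi\cdot\nabla f}h+\tilde g(s)\,,
$$
where $|c|+|\xi|\le C$ and $|\tilde g(s,y)|\le Ce^{-\mu_*s}$ for $s\ge1$ and $|y|\in I'$.
\end{lem}

\noindent\textbf{Proof.} Testing the equation with $g\zeta_\eps^2$ and using (\ref{cut}) shows that $g\in L^2_{loc}(0,\infty;H)$. As $\mathcal C_0^\infty(B)$ is dense in $H$, $g$ is a variational solution, and $g(s)=e^{(s-1/2)\cL}g(1/2)$ for $s\ge1/2$. Proposition~\ref{spec} gives the decomposition with $\|\tilde g(s)\|_{L^2(\mathfrak m)}\le Ce^{-\mu_*s}$ for $s\ge1/2$. The pointwise bound follows from interior estimates, the equation being uniformly parabolic with smooth coefficients near $\{|y|\in I'\}$. \qed

\section{Compactly supported initial data}\label{csid}

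We first construct approximate solutions which are tangent to the slowest mode. We look for a polynomial $\Sigma(\eps)=\sum_{j=1}^K\eps^j\sigma_j$, with $\sigma_j\in X$ and $\sigma_1=\phi_1$, such that
\beqn\label{slow}
\left\|\cF(\Sigma(\eps))+\lambda\eps\,\frac{d\Sigma}{d\eps}(\eps)\right\|_\infty\le C\,|\eps|^{K+1}\;\;\mbox{ for small }\;\;|\eps|\,.
\eeqn
In the Taylor expansion of the function in (\ref{slow}), the coefficient of $\eps^j$ is $(\cL+j\lambda)\sigma_j+G_j$. Here $G_1=0$, and $G_j\in Y$ depends only on $\sigma_1,\dots,\sigma_{j-1}$. Since $\lambda<j\lambda<1$ for $2\le j\le K$, Proposition~\ref{spec}~(ii) allows us to cancel these coefficients one after the other. We put
$$
f_\eps:=V[\Sigma(\eps)]\,,\qquad W_\eps(s):=f_{\eps e^{-\lambda s}}\,,
$$
and we define $c_2,\dots,c_K$ by
\beqn\label{cj}
\varrho[f_\eps]=r_*e^{\Sigma(\eps)(r_*)}=r_*\Big(1+\eps+\sum_{j=2}^Kc_j\eps^j+O(|\eps|^{K+1})\Big)\,.
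\eeqn
By (\ref{VF}), $\partial_\eps f_\eps\to\psi$ uniformly as $\eps\to0$. Moreover, if $\phi$ is a $\mathcal C^1$-curve of small elements of $X$, then $\sigma(s):=\Sigma(\eps e^{-\lambda s})+\phi(s)$ satisfies, for $s\ge0$,
\beqn\label{pert}
\partial_s\sigma-\cF(\sigma)=\partial_s\phi-\cL\phi+O\left(|\eps|^{K+1}+|\eps|\,\|\phi\|_X+\|\phi\|_X^2\right)\;\;\mbox{ in }\;\;Y\,.
\eeqn

We also need to control translations. If $\|\sigma\|_X$ and $|\xi|$ are small, then
$$
\cS_{-c}V[\sigma]\le V[\sigma](\cdot-\xi)\le\cS_cV[\sigma]\;\;\mbox{ with }\;\;c:=C|\xi|\,.
$$
Indeed, for $|y|\ge r_*/4$ we have $e^{-c}|y|\le|y-\xi|\le e^c|y|$, and $V[\sigma]$ is radially non-increasing. For $|y|\le r_*/4$ we use that $\ln V[\sigma]$ is uniformly Lipschitz continuous in $B(0,r_*/2)$, and that $\cS_cV[\sigma]\ge e^cV[\sigma]$ and $\cS_{-c}V[\sigma]\le e^{-c}V[\sigma]$. It follows that
\beqn\label{transl}
\cD\left(g(\cdot-\xi),f_{\tilde\eps}\right)\le\cD(g,f_\eps)+C\left(|\xi|+|\tilde\eps-\eps|\right)\,,
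\eeqn
provided $|\eps|$ and the right-hand side are small.

\begin{lem}\label{stab}
There are $\delta_1>0$ and $C_1$ with the following property. If $|\eps|\le\delta_1$, $0<\delta\le\delta_1$, $|\eps|^{K+1}\le\delta_1\delta$, and $v$ is a solution to (\ref{res}) with $\cD(v(0),f_\eps)\le\delta$, then $\cD(v(s),W_\eps(s))\le C_1\delta$ for $s\ge0$.
\end{lem}

\noindent\textbf{Proof.} Let $\sigma^\pm(s):=\Sigma(\eps e^{-\lambda s})\pm\delta\phi_1/\min\phi_1$. By (\ref{pert}),
$$
\pm\left(\partial_s\sigma^\pm-\cF(\sigma^\pm)\right)\ge\lambda\delta-C\delta_1\delta\ge0
$$
for $\delta_1$ small enough. Lemma~\ref{comp} gives $V[\sigma^-]\le v\le V[\sigma^+]$. \qed

\medskip

The main step shows that, after adjusting $\eps$ and the centre, the distance contracts faster than the translation mode $e^{-\beta s}$.

\begin{prop}\label{impr}
Let $\mu\in(\beta,\mu_*)$. There are $C_0$, $T>1$ and $\delta_0\in(0,\delta_1)$, the last two depending on $\mu$, with the following property. Let $|\eps|\le\delta_0$, $0<\delta\le\delta_0$ and $|\eps|^{K+1}\le\delta_0\delta$, and let $v$ be a solution to (\ref{res}) with $\cD(v(0),f_\eps)\le\delta$. Then there are $\tilde\eps\in\RR$ and $\tilde\xi\in\RR^N$ such that
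\beqn\label{gain}
|\tilde\eps-\eps|+|\tilde\xi|\le C_0\,\delta\,,\qquad\cD\left(v(T,\cdot-e^{-\beta T}\tilde\xi),W_{\tilde\eps}(T)\right)\le e^{-\mu T}\delta\,.
\eeqn
\end{prop}

\noindent\textbf{Proof.} The constants $C_0$ and $C_2$ which appear below depend only on $N$, $p$, $q$. We fix $T>1$ such that $C_2e^{-\mu_*T}\le e^{-\mu T}$. If no $\delta_0$ is suitable, there are $\eps_n\to0$ and $\delta_n\to0$ with $|\eps_n|^{K+1}=o(\delta_n)$, and solutions $v_n$ with $\cD(v_n(0),f_{\eps_n})\le\delta_n$, for which (\ref{gain}) cannot be achieved.

\smallskip

\noindent\textbf{Step~1: linearization.} Let $W_n:=W_{\eps_n}$ and $w_n:=(v_n-W_n)/\delta_n$. By Lemma~\ref{stab},
\beqn\label{sand}
\cS_{-C_1\delta_n}W_n\le v_n\le\cS_{C_1\delta_n}W_n\,,
\eeqn
and $W_n\to f$ in $\mathcal C^1(\RR^N)$, uniformly for $s\ge0$. Thus $(w_n)$ is bounded, and $\limsup|w_n|\le C_1h$ in $B$. By compactness, $\nabla v_n\to\nabla f$ locally uniformly for $s>0$. By (\ref{VF}) and (\ref{slow}),
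\beqn\label{wn}
\partial_sw_n={\rm div}(A_n\nabla w_n)+(\beta y-b_n)\cdot\nabla w_n+\alpha w_n+e_n\,,\qquad\|e_n\|_\infty\to0\,.
\eeqn
Here $A_n$ and $b_n$ are the averages, over the segment from $\nabla W_n$ to $\nabla v_n$, of the Hessian of $|\cdot|^p/p$ and of the gradient of $|\cdot|^q$. They converge locally uniformly to $A$ and $-qz^{q-1}\omega$.

With $G_n:=|\nabla v_n|+|\nabla W_n|$ we have $A_n\asymp G_n^{p-2}\,{\rm Id}$ and $|b_n|\le qG_n^{q-1}$. On a compact subset of $(0,\infty)\times B$ and for large $n$, $G_n$ is bounded above, and it is bounded below by a multiple of $|y|^{1/(p-1)}$ by Lemma~\ref{key}~(i). As $2(q-1)>p-2$, the ratio $|\beta y-b_n|^2/G_n^{p-2}$ is bounded there. Testing (\ref{wn}) with $w_n$ times the square of a cut-off function therefore shows that $G_n^{p-2}|\nabla w_n|^2$ is bounded in $L^1_{loc}((0,\infty)\times B)$. So is $|y|^{(p-2)/(p-1)}|\nabla w_n|^2$. Since $|y|^{-(p-2)/(p-1)}$ is locally integrable, $(\nabla w_n)$ is weakly relatively compact in $L^1_{loc}$.

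In addition, (\ref{wn}) is uniformly parabolic on compact subsets of $(0,\infty)\times(B\setminus\{0\})$, where $(w_n)$ is thus equicontinuous \cite[Ch.~III]{LSU68}. Along a subsequence, $w_n\to w$ locally uniformly in that set, and $\partial_sw=Lw$ weakly in $(0,\infty)\times B$. Lemma~\ref{decay} applies to $w/(C_1h)$ and gives
$$
w=c\,e^{-\lambda s}\psi+e^{-\beta s}\,\xi\cdot\nabla f+h\tilde g\,,
$$
with $|c|+|\xi|\le C_0$, and $|\tilde g|\le C_0e^{-\mu_*s}$ for $s\ge1$ and $|y|\in I'$.

\smallskip

\noindent\textbf{Step~2: removing the slow modes.} Let $\tilde\eps_n:=\eps_n+c\delta_n$, $\tilde W_n:=W_{\tilde\eps_n}$, and
$$
\tilde v_n(s,y):=v_n\left(s,y-\delta_ne^{-\beta s}\xi\right)\,.
$$
Then $|\tilde\eps_n|^{K+1}=o(\delta_n)$, and $\tilde v_n$ solves (\ref{res}) because (\ref{eq}) is invariant under translations. Since $\nabla v_n\to\nabla f$ and $\partial_\eps f_\eps\to\psi$,
\beqn\label{inner}
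\frac{\tilde v_n-\tilde W_n}{\delta_n}\longrightarrow h\tilde g\;\;\mbox{ uniformly for }\;\;s\in[1,T]\,,\ |y|\in I'\,.
\eeqn
By (\ref{sand}) and (\ref{transl}), $\cD(\tilde v_n(1),\tilde W_n(1))\le C_3\delta_n$.

\smallskip

\noindent\textbf{Step~3: reaching the origin and the interface.} Let $C_2:=3C_0+6C_3$ and
$$
\sigma_n^\pm(s):=\Sigma(\tilde\eps_ne^{-\lambda s})\pm C_2\,\delta_n\,e^{-\mu_*s}\,\Psi\,,\quad s\in[1,T]\,.
$$
We claim that, for large $n$,
\beqn\label{trap}
V[\sigma_n^-]\le\tilde v_n\le V[\sigma_n^+]\;\;\mbox{ in }\;\;[1,T]\times\RR^N\,.
\eeqn
This is true for $s=1$, since $C_2e^{-\mu_*}\Psi\ge C_3$. It is true for $|y|\in I'$ by (\ref{inner}), since $(V[\sigma_n^\pm]-\tilde W_n)/\delta_n\to\pm C_2e^{-\mu_*s}h\Psi$ uniformly by (\ref{VF}), and $C_2\Psi\ge3C_0/2$. If $|y|=re^{\sigma_n^\pm(s,r)}\notin I'$ and $n$ is large, then $r\notin I$. There (\ref{Psi}), (\ref{pert}) and $\mu_*\le1$ give
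$$
\pm\left(\partial_s\sigma_n^\pm-\cF(\sigma_n^\pm)\right)\ge C_2\,\delta_n\,e^{-\mu_*s}\,(2-\mu_*\Psi)-o(\delta_n)\ge0\,.
$$
The differential inequalities required in Lemma~\ref{comp} thus hold wherever (\ref{trap}) might fail, and (\ref{trap}) follows. At $s=T$ we obtain
$$
\cD(\tilde v_n(T),\tilde W_n(T))\le C_2\,e^{-\mu_*T}\delta_n\le e^{-\mu T}\delta_n\,.
$$
So (\ref{gain}) holds with $\tilde\eps_n$ and $\tilde\xi=\delta_n\xi$, a contradiction. \qed

\medskip

\noindent\textbf{Proof of Theorem~\ref{th3}.} Fix $\mu\in(\beta,\mu_*)$; the constants may now depend on $\mu$. For $x\in\RR^N$ let $v_x(s,y):=e^{\alpha s}u(e^s,x+e^{\beta s}y)$. Let $\delta>0$ be small. The statement is invariant under $\cT_\ell$, which changes $(\kappa,x_\infty)$ into $(\ell^{-\lambda}\kappa,\ell^{-\beta}x_\infty)$. By (\ref{Dconv}) we may thus assume that $\cD(v_0(0),f)\le\delta$.

Starting from $\kappa_0=0$ and $x_0=0$, we construct $(\kappa_j,x_j)$ such that
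\beqn\label{it1}
\cD\left(v_{x_j}(jT),W_{\kappa_j}(jT)\right)\le\delta\,e^{-\mu jT}\,,
\eeqn
\beqn\label{it2}
e^{-\lambda jT}|\kappa_{j+1}-\kappa_j|+e^{-\beta jT}|x_{j+1}-x_j|\le C_0\,\delta\,e^{-\mu jT}\,.
\eeqn
Assume that the terms up to $(\kappa_j,x_j)$ have been found. By (\ref{it2}), $|\kappa_j|\le C\delta$ with $C$ independent of $j$. As $(K+1)\lambda\ge1>\mu$, the number $\eps:=\kappa_je^{-\lambda jT}$ satisfies $|\eps|\le\delta_0$ and
$$
|\eps|^{K+1}\le(C\delta)^2e^{-jT}\le\delta_0\,\delta\,e^{-\mu jT}\,,
$$
provided $\delta$ is small enough, independently of $j$. We apply Proposition~\ref{impr} to $v_{x_j}(jT+\cdot)$ and set $\kappa_{j+1}:=e^{\lambda jT}\tilde\eps$ and $x_{j+1}:=x_j-e^{\beta jT}\tilde\xi$. This completes the induction.

Since $\mu>\beta>\lambda$, (\ref{it2}) shows that $(\kappa_j,x_j)$ has a limit $(\kappa,x_\infty)$, with
$$
e^{-\lambda jT}|\kappa-\kappa_j|+e^{-\beta jT}|x_\infty-x_j|\le C\,e^{-\mu jT}\,.
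$$
For $s\in[jT,(j+1)T]$ we combine this bound with (\ref{it1}), Lemma~\ref{stab} and (\ref{transl}). The outcome is
$$
\cD\left(v_{x_\infty}(s),f_{\kappa e^{-\lambda s}}\right)\le C\,e^{-\mu s}\;\;\mbox{ for large }\;\;s\,.
$$
The $f_\eps$ are uniformly Lipschitz continuous with uniformly bounded supports, so that (\ref{fine}) follows. Comparing the positivity sets and using (\ref{cj}) gives (\ref{front}). Finally, as $\lambda<\beta<\mu$, (\ref{front}) determines $x_\infty$ and
\beqn\label{kap}
\kappa=\lim_{t\to\infty}t^\lambda\left(\frac{\varrho[u(t)]}{r_*t^\beta}-1\right)\,.
\eeqn
In particular, they are unique and do not depend on $\mu$. \qed

\medskip

\noindent\textbf{Proof of Corollary~\ref{cor4}.} For fixed $\tau$, $R_\kappa(t+\tau)-R_\kappa(t)\to0$ as $t\to\infty$. The conservation of $\kappa$ and $x_\infty$ thus follows from (\ref{front}), and the monotonicity of $\kappa$ from (\ref{kap}). Assertion (ii) follows from (\ref{fine}) and $f_\eps=f+\eps\psi+o(\eps)$, since the translation by $x_\infty$ contributes $O(t^{-\beta})=o(t^{-\lambda})$.

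Next, $\cF(\vartheta\phi_1)=-\lambda\vartheta\phi_1+O(\vartheta^2)$ and $\min\phi_1>0$. Let $\vartheta$ solve $\vartheta'=-\lambda\vartheta-C\vartheta^2$ for $s\ge s_0$, with $C$ large and $\vartheta(s_0)>0$ small. Then $V[\vartheta\phi_1]$ is a subsolution, $V[-\vartheta\phi_1]$ is a supersolution, and $e^{\lambda s}\vartheta(s)$ has a positive limit. By comparison and (\ref{kap}), for any $c>0$ and $t_0>0$,
$$
u(t_0)\ge\cS_cU(t_0)\ \Longrightarrow\ \kappa>0\,,\qquad u(t_0)\le\cS_{-c}U(t_0)\ \Longrightarrow\ \kappa<0\,.
$$
Since $\kappa$ is insensitive to time shifts, it is positive for $u_0=\cS_1f$, negative for $u_0=\cS_{-1}f$, and zero for $u_0=f$. As $\cT_\ell$ multiplies $\kappa$ by $\ell^{-\lambda}$, all real values are attained.

Lastly, $\cD(U_M(t),U(t))$ is finite for small $t$, so that $U_M$ satisfies (\ref{Dconv}) by Proposition~\ref{attr}. The proof of Theorem~\ref{th3} then applies to $U_M$, with $x_\infty=0$ by symmetry. By (\ref{ubM}) and the inequalities $N\eta<\alpha$ and $\eta>\beta$, we have $U_1(t)\le\cS_{-1}U(t)$ for small $t$. Hence $\kappa(U_1)<0$, and scaling gives $\kappa(U_M)=M^{-\lambda/(\alpha-N\beta)}\kappa(U_1)$. Assertion (iii) follows from (\ref{fine}), applied to $u$ and to the fundamental solution having the same $\kappa$. \qed

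\section{Gradient estimates}\label{ge}

\noindent\textbf{Proof of Theorem~\ref{th5}.} As in \cite{CVW87}, we first bound $\partial_tu$ by reflection and scaling. We then treat (\ref{eq}) as an elliptic equation at each time.

Let $R_0:=\varrho[u_0]$. If $|\omega|=1$ and $\rho\ge R_0$, Lemma~\ref{comp} shows that, in $\{x\cdot\omega>\rho\}$, $u$ lies below its reflection in the hyperplane $\{x\cdot\omega=\rho\}$. Hence $x\cdot\nabla u\le0$ for $|x|\ge R_0$. By (\ref{Dconv}) and (\ref{lip}), for $t_0$ large and $t\ge t_0$,
\beqn\label{late}
u(t)\le Ct^{-\alpha}\,,\qquad|\nabla u(t)|\le Ct^{-\alpha-\beta}\,,\qquad\varrho[u(t)]\le Ct^\beta\,,
\eeqn
and $u(t)\ge t^{-\alpha}/C$ in $B(0,R_0)$. Increasing $t_0$, we obtain $x\cdot\nabla u(t_0)\le u(t_0)/2$ in $\RR^N$, that is,
$$
u(t_0,\rho x)\le\rho^{1/2}\,u(t_0,x)\;\;\mbox{ for }\;\;\rho\ge1\,.
$$
Let $\tau\in\RR$ and $c:=(2\alpha+\beta)|\tau|$. We use this inequality at the point $e^{-c}x$ with $\rho=e^{\beta\tau+c}$. Since $a>1$, it shows that
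$$
e^{\alpha\tau}\,u\left(t_0+e^\tau(t-t_0),e^{\beta\tau}x\right)\le(\cS_cu(t))(x)
$$
for $t=t_0$. The left-hand side solves (\ref{eq}), so the inequality holds for all $t\ge t_0$ by (\ref{order}). As $\tau$ may have either sign, $u$ is locally Lipschitz continuous in time for $t>t_0$. Letting $\tau\to0^\pm$, we obtain
$$
\left|(t-t_0)\,\partial_tu+\alpha u+\beta\,x\cdot\nabla u\right|\le(2\alpha+\beta)\,(au-x\cdot\nabla u)\quad\mbox{a.e.}
$$
Together with (\ref{eq}) and (\ref{late}), this shows that for a.e. $t\ge t_1:=2t_0$ the function $v(y):=t^\alpha u(t,t^\beta y)$ satisfies
$$
|\Delta_pv|\le C\,(v+|\nabla v|)\,,\qquad0\le v\le C\;\;\mbox{ in }\;\;\RR^N\,.
$$

Let $y_0$ be such that $\eps:=v(y_0)>0$, and put $\rho:=\eps^{(p-2)/(p-1)}\le C$ and $g(y):=1+v(y_0+\rho y)/\eps$. Then $g\ge1$, $g(0)=2$, and
$$
|\Delta_pg|\le C\,(\rho g+|\nabla g|)\le C\left(g^{p-1}+|\nabla g|^{p-1}\right)\,.
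$$
The Harnack inequality of Serrin \cite{Se64} for positive solutions of such inequalities gives $g\le C$ in $B(0,1)$. The interior gradient estimate for bounded solutions to $|\Delta_pg|\le C(1+|\nabla g|)^p$ \cite{To84} then gives $|\nabla g(0)|\le C$. In other words, $|\nabla v(y_0)|\le C\,v(y_0)^{1/(p-1)}$. This is (\ref{grad}) for a.e. $t\ge t_1$, and hence for all $t\ge t_1$ by continuity. \qed

\appendix

\section{Proof of Lemma~\ref{key}}

Let $\sigma\in\mathcal O$, $P:=D_1\sigma$, $\rho:=re^\sigma$ and $V:=V[\sigma]$. We have $r\sigma'=\chi P$ and $af\sigma'=(1-\chi)zP$. Differentiating (\ref{defV}) with respect to $r$ gives
\beqn\label{ap1}
-\partial_\rho V=e^{(a-1)\sigma}zJ\,,\qquad J:=\frac{1-(1-\chi)P}{1+\chi P}=1-\frac P{1+\chi P}\in\left(\frac13,3\right)\,.
\eeqn
Since $z$ vanishes at $0$ and at $r_*$, $V$ belongs to $\mathcal C^1(\RR^N)$. If $\sigma$ depends on $s$, differentiating (\ref{defV}) with respect to $s$ at fixed $r$ gives
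$$
\partial_sV=e^{a\sigma}(af+rzJ)\,\partial_s\sigma=\frac{e^{a\sigma}h}{1+\chi P}\,\partial_s\sigma\,.
$$
This is the first identity in (\ref{VF}). Applied to segments in the convex set $\mathcal O$, it shows that $V[\sigma]$ is non-decreasing in $\sigma$. The other assertions of (i) follow from (\ref{defV}) and (\ref{ap1}).

As $(a-1)(p-1)=a+1$, we have $|\nabla V|^{p-1}=e^{(a+1)\sigma}FJ^{p-1}$. Since also $(a-1)q=a+b$, we find for $r\in(0,r_*)$
$$
e^{-a\sigma}\cN V=-\frac{(FJ^{p-1})'+(a+1)\sigma'FJ^{p-1}}{1+\chi P}-\frac{N-1}r\,FJ^{p-1}-e^{b\sigma}z^qJ^q-\beta rzJ+\alpha f\,.
$$
Using $J'=-(P'-\chi'P^2)/(1+\chi P)^2$, we obtain the second identity in (\ref{VF}) with
\begin{eqnarray}
\nonumber
\cF(\sigma) & := & \frac{(p-1)J^{p-2}}{(1+\chi P)^2}\left(D_2\sigma-\frac{F\chi'}h\,P^2\right)-\left(\frac{F'}h+(a+1)\,\frac{Fz}{h^2}\,P\right)J^{p-1}\\
\label{ap2}
& + & (1+\chi P)\left(\frac{\alpha f}h-\beta\chi J-(N-1)\,\frac F{rh}\,J^{p-1}-e^{b\sigma}\,\frac{z^q}h\,J^q\right)\,.
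\end{eqnarray}
By Lemma~\ref{prof}, the coefficients
$$
\chi\,,\quad\frac{F\chi'}h\,,\quad\frac{F'}h\,,\quad\frac{Fz}{h^2}\,,\quad\frac fh\,,\quad\frac F{rh}\,,\quad\frac{z^q}h
$$
all belong to $Y$. The right-hand side of (\ref{ap2}) is a smooth function of these coefficients and of $(\sigma,D_1\sigma,D_2\sigma)$, so that $\cF:\mathcal O\to Y$ is smooth. The flux $|\nabla V|^{p-2}\nabla V$ is continuous and vanishes at the origin and on the boundary of the support. Hence $\cN V$ has no singular part there, and (ii) is proved.

By (\ref{ode}), $\cF(c)=-(e^{bc}-1)z^q/h$ for constant $c$. Only the last term of (\ref{ap2}) changes when a constant is added to $\sigma$, which gives the bound on $\cF'(c)-\cF'(0)$. Next, for $\phi\in X$ and $P=D_1\phi$, we deduce from (\ref{ap2}) and (\ref{ode}) that
\begin{eqnarray*}
h\,\cF'(0)\phi & = & (p-1)\,r^{1-N}\left(r^{N-1}FP\right)'+\left(rF'-(a+1)F\right)\phi'\\
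& + & \left(qz^q+\beta rz\right)P-bz^q\phi\,.
\end{eqnarray*}
Since $FP=z^{p-2}h\phi'$ and $rF'-(a+1)F=(p-1)z^{p-2}h'$, this is (\ref{defL}), and (iii) is proved.

The last computation is pointwise. It shows that, for any $\phi\in\mathcal C^2((0,r_*))$, the difference $(m_1\phi')'/m-(p-1)D_2\phi$ is the product of $D_1\phi$ and a fixed element of $Y$. Under the assumptions of (iv), integrating from the nearer end and using (\ref{as3}) gives that $|\phi'|$ is bounded by a multiple of $r^{1/(p-1)}\asymp z/h$. Thus $\phi$ and $D_1\phi$ are bounded, and then so is $D_2\phi$. \qed

\end{document}
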